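\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\adj}{\mathrm{adj}\,}

\begin{document}
\title{Parity breaking at the unification scale with metastable supersymmetry breaking and transient domain walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We re-examine the removal of parity domain walls in left-right symmetric models with metastable supersymmetry breaking, for which Borah and Yajnik found that the parity breaking scale $M_R$ must lie below $10^{10}-10^{11}$ GeV. We first show that in their model every planar, charge conjugation symmetric wall splits and restores supersymmetry, whatever the value of $M_R$. We then give a model in which the metastable vacuum energy itself fixes $M_R$. Its walls are stable, and we determine their tree level tension to within $20\%$. Planck suppressed operators exert a pressure whose ratio to the tension is of the order of the gravitino mass, independently of $M_R$. The walls therefore disappear in time for $M_R$ up to about $10^{17}$ GeV, and parity can break at the unification scale with low energy supersymmetry. We also prove a lower bound on the bounce action of the metastable vacuum which covers decays seeded by the walls.
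}
\maketitle

\section{Introduction}

Models based on $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ \cite{LR} explain the handedness of the weak interactions as a property of the vacuum. They possess a discrete symmetry, D-parity, which exchanges the two $SU(2)$ factors and breaks spontaneously at a scale $M_R$. With supersymmetry (SUSY), the simplest way to retain the gauge coupling unification of the Minimal Supersymmetric Standard Model (MSSM) is to take $M_R\simeq2\times10^{16}$ GeV.

The breaking of D-parity leaves domain walls, which have to disappear before they dominate the Universe. Planck suppressed operators that violate the symmetry can remove them \cite{Rai,Lew}. This mechanism was applied to supersymmetric left-right models by Mishra and Yajnik \cite{MY} and by Borah and Mishra \cite{BM}. For models with Higgs triplets and no singlet they obtained upper bounds on $M_R$ between $10^5$ and $10^{11}$ GeV. They found no restriction for a model with a singlet or for one with Higgs doublets. These estimates take the wall tension to be of order $M_R^3$, and we explain in section \ref{sec:dyn} why such a tension does not allow one to reach the unification scale with low energy SUSY.

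Borah and Yajnik \cite{BY} included the dynamics that breaks SUSY. They used the model of Haba and Ohki \cite{HO}, which contains two copies of the metastable SUSY breaking theory of Intriligator, Seiberg and Shih (ISS) \cite{ISS}. With $\mu$ the SUSY breaking scale, they obtained
\begin{equation}
M_R<\mu^{10/21}M_{Pl}^{11/21},\qquad M_R<\mu^{5/9}M_{Pl}^{4/9}
\label{old}
\end{equation}
for radiation and matter domination respectively. At $\mu=1$ TeV these are $10^{11}$ GeV and $1.3\times10^{10}$ GeV, and they concluded that unification is disfavored. The same bounds appear in the later accounts \cite{Yajnik}, and we know of no improvement for models with metastable SUSY breaking.

We obtain three results. First, in the model of \cite{HO,BY} the conditions (\ref{old}) do not ensure a viable cosmology, because the walls themselves destroy the metastable vacuum. Second, there is a model with a single ISS sector which is free of this instability. In it (\ref{old}) is replaced by $M_R\lesssim10^{17}$ GeV, with no dependence on $\mu$. Third, the bounce action in this model is at least $6\pi^2(\Lambda/\mu)^{4/3}$, where $\Lambda$ is the strong coupling scale, whether or not a wall is present.

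Several ingredients are borrowed. The singlet coupling that forces $SU(2)_R$ breaking is of the type used in \cite{Babu}, and the doublet-bidoublet couplings appear in \cite{BM}. ISS quark masses that depend on other fields were used in \cite{MN}, and unequal masses in \cite{KOO}. Walls of low tension along nearly flat directions are familiar from thermal inflation \cite{Moroi}. As in \cite{BY}, we assume that D-parity is not a gauge symmetry, so that gravity can violate it.

Section \ref{sec:dyn} collects the conditions for wall removal and section \ref{sec:iss} the facts that we need about the ISS model. Section \ref{sec:par} treats the walls of the old and the new model. The bound on $M_R$ is derived in section \ref{sec:rem} and the bound on the bounce action in section \ref{sec:long}. Section \ref{sec:con} concludes.

\section{Domain Wall Dynamics}
\label{sec:dyn}

Let $\sigma$ be the wall tension, $\delta\rho$ the difference in energy density between the two vacua, and $M_P=2.4\times10^{18}$ GeV the reduced Planck mass. According to the simulations reviewed in \cite{Saikawa}, a scaling network has energy density ${\cal A}\sigma/t$ and annihilates at
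\begin{equation}
t_{\rm ann}=C_{\rm ann}\,{\cal A}\,\frac{\sigma}{\delta\rho},\qquad {\cal A}\simeq0.8,\quad C_{\rm ann}\simeq2-5 .
\label{tann}
\end{equation}
The radiation density is $3M_P^2/4t^2$, so the walls never dominate if $\delta\rho>\frac43C_{\rm ann}{\cal A}^2\sigma^2/M_P^2$. We shall demand
\begin{equation}
\delta\rho>\frac{5\sigma^2}{M_P^2}.
\label{RD}
\end{equation}
This also covers a scaling network in a matter dominated era. It is stronger by a factor $40\pi$ than the condition $\delta\rho>G\sigma^2$ of \cite{BY}.

The second history considered in \cite{BY} is a frustrated network in a matter dominated era \cite{KT}. If it forms at time $t_i$ and Hubble rate $H_i$, its density is $\sigma H_i(t_i/t)^{2/3}$, while that of matter is $3H_i^2M_P^2(t_i/t)^2$. The pressure must exceed the density at which the two become equal:
\begin{equation}
\delta\rho>\frac{\sigma^{3/2}H_i^{1/2}}{\sqrt3\,M_P}.
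\label{MD}
\end{equation}
In both cases the walls should be gone by $t\simeq0.01$ s, before nucleosynthesis.

SUSY limits the available pressure. The supergravity potential is $F^2-3m_{3/2}^2M_P^2$, where $F^2$ is the sum of the $F$-term and $D$-term contributions. It vanishes in our vacuum. In the mirror vacuum it equals $\delta\rho$, and it cannot exceed the value of $F^2$ there. If parity violation changes $F^2$ by no more than a factor of order one, then $\delta\rho\lesssim3m_{3/2}^2M_P^2$, and (\ref{RD}) requires $\sigma\lesssim m_{3/2}M_P^2$. For $\sigma\sim M_R^3$ this means
\begin{equation}
M_R\lesssim2\times10^{13}\ {\rm GeV}\,\left(\frac{m_{3/2}}{1\ {\rm TeV}}\right)^{1/3}.
\label{ceiling}
\end{equation}
The larger pressure $M_R^5/M_{Pl}$ found for the doublet model in \cite{BM} comes from an $F$-term of order $M_R^2$, that is, from SUSY breaking at the scale $M_R$. To pass (\ref{ceiling}) we need walls with $\sigma\ll M_R^3$.

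\section{The ISS Model with Unequal Masses}
\label{sec:iss}

\subsection{The low energy theory}

Supersymmetric $SU(3)$ gauge theory with four flavors $Q,\tilde Q$ is described below its strong coupling scale by a $4\times4$ meson matrix $\Phi$, a column of baryons $\varphi$ and a row of antibaryons $\tilde\varphi$ \cite{Seiberg,ISS}. For canonically normalized fields,
\begin{equation}
W_{\rm ISS}=h\,\tilde\varphi\Phi\varphi-\Tr f\Phi-\frac{\det\Phi}{\Lambda}.
\label{WISS}
\end{equation}
Here $h$ is of order one, and $f={\rm diag}(f_0,f_1,f_2,f_3)$ is of the order of $\Lambda$ times the quark mass matrix. With $\|A\|^2=\Tr A^\dagger A$, and $\adj\Phi$ the adjugate matrix, the tree level potential is
\begin{equation}
V_{\rm ISS}=\Big\|h\varphi\tilde\varphi-f-\frac{\adj\Phi}{\Lambda}\Big\|^2+h^2|\Phi\varphi|^2+h^2|\tilde\varphi\Phi|^2 .
\label{VISS}
\end{equation}

\subsection{Metastable and supersymmetric vacua}

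Near $\Phi=0$ the determinant can be neglected. By the Eckart--Young theorem \cite{EY}, the minimum of $\|Z-f\|^2$ over matrices $Z$ of rank at most one is the sum of the three smallest $|f_i|^2$. For $f={\rm diag}(\mu_0^2,\mu^2,\mu^2,\mu^2)$ with $\mu_0\ge\mu$, the vacuum is therefore
\begin{equation}
h\varphi\tilde\varphi={\rm diag}(\mu_0^2,0,0,0),\qquad \Phi={\rm diag}(0,X),\qquad V=3\mu^4,
\label{meta}
\end{equation}
with $X$ an arbitrary $3\times3$ matrix. The one-loop potential \cite{ISS} fixes $X=0$. With $w=\mu^2/\mu_0^2$, it gives the mass
\begin{equation}
m_X^2=\frac{h^3\mu_0^2}{16\pi^2}\,\frac{(1+w)^2\ln(1+w)-(1-w)^2\ln(1-w)-2w}{w}\ \ge\ \frac{h^3\mu^4}{24\pi^2\mu_0^2}.
\label{mX}
\end{equation}
For unequal light masses, $X_{ij}$ has squared mass $h^3(|f_i|^2+|f_j|^2)/48\pi^2\mu_0^2$ at leading order in $f_i/\mu_0^2$, which is again positive. Unknown K\"ahler corrections contribute squared masses of order $\mu^4/\Lambda^2$. We take $\epsilon\equiv\mu/\Lambda$ small enough for these to be negligible.

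The determinant produces supersymmetric vacua far from the origin. For $\mu_0=\mu$ they are at $\varphi=\tilde\varphi=0$ and $\Phi=v{\bf 1}$, with $v^3=-\mu^2\Lambda$.

\section{D-Parity Breaking and its Domain Walls}
\label{sec:par}

\subsection{Two ISS sectors}

The model of \cite{HO} consists of two copies of (\ref{WISS}) with $f=\mu^2{\bf 1}$. The flavors of one copy are doublets of $SU(2)_L$ and those of the other are doublets of $SU(2)_R$. In a parity breaking vacuum one copy is supersymmetric and the other is metastable. Each of the higher dimensional operators introduced in \cite{BY} involves a single copy, so the copies interact only through the $U(1)_{B-L}$ vector multiplet.

The Lagrangian, including these operators, is invariant under the charge conjugation $\varphi\leftrightarrow\tilde\varphi^T$, $\Phi\to\Phi^T$, $A_\mu\to-A_\mu^T$ acting on both copies. The vacua can be chosen invariant too. For invariant initial data the $B-L$ gauge field and $D$-term vanish at all times. The copies $I=L,R$ then have separately conserved stress tensors $T_I^{\mu\nu}$. Beyond this we use only that the K\"ahler metrics are positive, that $V_I\ge0$, and that $V_I$ equals zero in the supersymmetric vacuum and some $V_I^0>0$ in the metastable one. We allow $V_L^0\neq V_R^0$, so any bias is included.

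A static wall perpendicular to the $z$ axis would have $\partial_zT_L^{zz}=0$. But $T_L^{zz}$ is zero on one side and $-V_L^0$ on the other. Hence there is no static wall.

To see what happens instead, take any smooth planar initial data which agree with the two vacua for $|z|\ge\ell$, the $L$ copy being metastable at $z\ge\ell$. Let ${\cal E}={\cal E}_L+{\cal E}_R$ be the initial energy per unit area in $|z|\le\ell$. Consider $J=T_L^{00}-T_L^{0z}$. The scalars $\phi^i$ of the $L$ copy contribute
\begin{equation}
K_{i\bar j}\,(D_t\phi+D_z\phi)^i\,\overline{(D_t\phi+D_z\phi)^j}+V_L
\end{equation}
to $J$. The contributions of transverse covariant derivatives and gauge fields are non-negative, so $V_L\le J\le2T_L^{00}$. By causality, $T_L^{\mu\nu}=0$ for $z\le-\ell-t$, while $T_L^{00}=-T_L^{zz}=V_L^0$ and $T_L^{0z}=0$ for $z\ge\ell+t$. Conservation of energy and momentum then gives
\begin{equation}
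\frac{d}{dt}\int_{-\infty}^{\ell+t}J\,dz=\Big[J-T_L^{0z}+T_L^{zz}\Big]_{z=\ell+t}=0 .
\end{equation}
The integral thus stays below $2{\cal E}_L$. The same argument with $z\to-z$ applies to the $R$ copy. Adding the two,
\begin{equation}
\int_{-\ell-t}^{\ell+t}(V_L+V_R)\,dz\le2{\cal E}\qquad\mbox{for all }t\ge0 .
\label{nogo}
\end{equation}

The mean potential energy in the light cone of the wall therefore falls at least as fast as $1/t$. The wall splits into two fronts, which move apart at speeds approaching that of light and leave both copies supersymmetric. For a natural profile ${\cal E}\sim\mu^2|v|$, so this takes a time of order $|v|/\mu^2$. This is much shorter than the gravitational time $M_P/\mu^2$. A plasma at temperature $T\ll\mu$ exerts too little pressure to hold the fronts back.

The scale $M_R$ does not enter this conclusion. If the $B-L$ coupling is neglected, it holds for all planar data. We have not excluded that a wall carrying a nonzero $B-L$ $D$-term is bound by that interaction. Such a wall would be at best metastable, since a slab of supersymmetric vacuum inserted into it lowers the energy without limit.

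\subsection{One ISS sector with two parity branches}

The instability arises because a state of lower energy lies between the two parity vacua. We now give a model without such a state. It has one ISS sector, neutral under the left-right group. We gauge its baryon number, which removes the Goldstone multiplet and sets $|\varphi|=|\tilde\varphi|$ in the vacuum. The Higgs fields transform under $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ as
$$\chi_L(2,1,-1),\quad\tilde\chi_L(2,1,1),\quad\chi_R(1,2,1),\quad\tilde\chi_R(1,2,-1),\quad\Pi,\tilde\Pi\,(2,2,0),\quad S,N\,(1,1,0).$$
D-parity exchanges $L$ and $R$, transposes the bidoublets and reverses $B-L$. Writing ${\cal O}_I=\tilde\chi_I\chi_I$, we take
\begin{equation}
W=W_{\rm ISS}+\lambda S\big({\cal O}_L+{\cal O}_R+M_RN-M_R^2\big)+\lambda\big(\chi_L\Pi\chi_R+\tilde\chi_L\tilde\Pi\tilde\chi_R\big),
\label{W}
\end{equation}
where the matrix $f$ in $W_{\rm ISS}$ is now
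\begin{equation}
f(N)={\rm diag}\Big(\mu_0^2,\ \mu^2+\frac{kN}{\sqrt2},\ \mu^2-\frac{kN}{\sqrt2},\ \mu^2\Big).
\label{fN}
\end{equation}
The microscopic theory is renormalizable and parity invariant. The terms containing $N$ in (\ref{fN}) come from Yukawa couplings $N\tilde QQ$ of strength $y\sim k/\Lambda$. There is an R symmetry under which $\tilde QQ$, $S$, $\Pi$ and $\tilde\Pi$ have charge two and the other Higgs fields are neutral. The strong anomaly reduces it to $Z_6$.

All parameters are positive, and the particular ratios of couplings are chosen to keep the formulae short. With $g$ the gauge coupling of $(B-L)/2$, we assume
\begin{equation}
\mu_0\ge2\mu,\qquad \xi\equiv\frac{kM_R}{\mu^2}\le1,\qquad\lambda\le g .
\label{assume}
\end{equation}
We have in mind $\lambda$ and $\xi$ not much below one, and $\mu\ll M_R$. Then $\nu\equiv k/\lambda M_R$ is very small. The condition on $\xi$ says that $yM_R$ is no larger than the quark masses, so the description (\ref{WISS}) holds even for $M_R>\Lambda$. It also keeps every flavor massive for $|N|\le M_R$, which avoids the two-loop instability of massless flavors \cite{GKK}. As in \cite{BY}, squarks and sleptons are set to zero. We drop the determinant until section \ref{sec:long}.

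The vacua and the walls both follow from a lower bound on the energy. For arbitrary fields put $x_I=|\chi_I|^2$, $\tilde x_I=|\tilde\chi_I|^2$ and
\begin{equation}
\bar p=\sqrt{(x_L+\tilde x_L)/2},\qquad\bar q=\sqrt{(x_R+\tilde x_R)/2},\qquad\bar n=|N| .
\end{equation}
Let $(p,q,n)$ be the point nearest to $(\bar p,\bar q,\bar n)$, in the metric $2dp^2+2dq^2+dn^2$, of the compact convex set
\begin{equation}
{\cal K}=\{p,q,n\ge0,\ \ p^2+q^2+M_Rn\le M_R^2\}.
\end{equation}
This projection increases neither distances nor any of the three coordinates. It sends points outside ${\cal K}$ to the surface $p^2+q^2+M_Rn=M_R^2$. The gradient energy of the $\chi$ fields and $N$ is therefore at least $2(\partial p)^2+2(\partial q)^2+(\partial n)^2$.

We bound three groups of terms in the potential. Since $|{\cal O}_L|\le\bar p^2$ and $|{\cal O}_R|\le\bar q^2$,
\begin{equation}
|W_S|^2\ge\lambda^2(M_R^2-M_Rn-p^2-q^2)^2 .
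\label{b1}
\end{equation}
Next, the $B-L$ potential is $g^2D^2/8$ with $D=(\tilde x_L-x_L)+(x_R-\tilde x_R)$, and
$$4\bar p^2\bar q^2=2(x_Lx_R+\tilde x_L\tilde x_R)+(\tilde x_L-x_L)(x_R-\tilde x_R)\le2(x_Lx_R+\tilde x_L\tilde x_R)+\tfrac14D^2 .$$
Multiplying by $\lambda^2/2$ and using $\lambda\le g$,
\begin{equation}
\|W_\Pi\|^2+\|W_{\tilde\Pi}\|^2+\tfrac18g^2D^2\ge2\lambda^2p^2q^2 .
\label{b2}
\end{equation}
Finally, the three smallest $|f_i(N)|^2$ add up to $3\mu^4+k^2|N|^2$ if $f_0$ is the largest entry, and to at least $\mu_0^4\ge16\mu^4$ otherwise. Every $Z$ of rank at most one thus obeys
\begin{equation}
\|Z-f(N)\|^2\ge E\equiv3\mu^4+k^2n^2,
\label{b3}
\end{equation}
where $E\le4\mu^4$ because $n\le M_R$ and $\xi\le1$. All other terms in the potential are non-negative. Hence
\begin{equation}
V-3\mu^4\ \ge\ U(p,q,n)\equiv k^2n^2+\lambda^2(M_R^2-M_Rn-p^2-q^2)^2+2\lambda^2p^2q^2 .
\label{U}
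\end{equation}

The bounds on the potential and on the gradient energy are attained together along any path in ${\cal K}$. To see this, give the neutral components of the left doublets the magnitude $p$ and those of the right doublets the magnitude $q$, with constant phases such that ${\cal O}_L=p^2$ and ${\cal O}_R=q^2$. Set $N=n$ and $S=\Pi=\tilde\Pi=\Phi=0$, and keep the baryons at their values (\ref{meta}). All $D$-terms, and all $F$-terms not counted above, then vanish.

The minimum of $V$ is thus $3\mu^4$. It requires $N=0$, ${\cal O}_L+{\cal O}_R=M_R^2$ and $x_Lx_R=\tilde x_L\tilde x_R=0$. If ${\cal O}_R\ne0$, the last condition forces both left doublets to vanish. The global minima therefore have
\begin{equation}
{\cal O}_R=M_R^2,\quad\chi_L=\tilde\chi_L=0,\qquad\mbox{or}\qquad{\cal O}_L=M_R^2,\quad\chi_R=\tilde\chi_R=0,
\label{vac}
\end{equation}
and parity is necessarily broken. Without the ISS sector these points would lie on two flat directions, ${\cal O}_{R}=M_R(M_R-N)$ and its mirror image, which meet at $N=M_R$. The metastable vacuum energy selects $N=0$ and makes the symmetric point unstable, with squared mass $-k^2$ for small $\nu$.

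In the first vacuum of (\ref{vac}), the left doublets become massive together with one doublet from each of $\Pi$ and $\tilde\Pi$. The two remaining doublets have hypercharges $\pm\frac12$ and are the MSSM Higgs fields. We assume that soft terms lift their $D$-flat direction as usual. There are no other light charged states beyond those of the MSSM. The scalar along the former flat direction has mass $\sqrt{2/3}\,k$, and $X$ is fixed at zero by (\ref{mX}).

\subsection{The wall and its tension}

By the preceding argument, the least energy per unit area of any configuration joining the two vacua is exactly
\begin{equation}
\sigma=\inf\int dz\,\big(2p'^2+2q'^2+n'^2+U\big),
\label{sigma}
\end{equation}
taken over paths in ${\cal K}$ from $(M_R,0,0)$ to $(0,M_R,0)$.

This infimum is attained. Every such path has a point with $p=q$. Replacing $(p,q)$ by $(\min(p,q),\max(p,q))$ does not change the energy. Each half of the path therefore costs at least the infimum over paths on $z\ge0$ with $p(0)=q(0)$ and $p\le q$. A minimizing sequence for this half problem is bounded in $H^1_{\rm loc}$, so by lower semicontinuity a subsequence converges to a minimizer. Having finite energy, the minimizer tends to the only zero of $U$ with $p\le q$. Joining it to its mirror image gives a wall. This wall minimizes the energy with respect to all fields of the model, so it has no negative mode and cannot split.

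For an upper bound on $\sigma$, follow the flat direction $q=0$, $p=uM_R$, $n=(1-u^2)M_R$ from $u=1$ to $u=0$, and then its mirror image. Choose $u(z)$ so that the gradient energy equals $U$. Using $\sqrt{1+2u^2}\le1+u^2$,
\begin{equation}
\sigma\le4\sqrt2\,kM_R^2\int_0^1(1-u^2)\sqrt{1+2u^2}\,du\le\frac{16\sqrt2}{5}\,kM_R^2 .
\end{equation}

For a lower bound, write $p=r\sin\theta$ and $q=r\cos\theta$. Dropping $n'^2$ and minimizing $U$ over $n$ shows that the integrand of (\ref{sigma}) is at least
\begin{equation}
\big[2r'^2+\kappa^2(M_R^2-r^2)^2\big]+\big[2r^2\theta'^2+2\lambda^2r^4\sin^2\theta\cos^2\theta\big],\qquad\kappa=\frac{k}{M_R\sqrt{1+\nu^2}} .
\end{equation}
Let $r_0$ be the smallest value of $r$ on the path. The first bracket is at least $2\sqrt2\,\kappa(M_R^2-r^2)|r'|$, and $r$ runs from $M_R$ to $r_0$ and back. The second is at least $4\lambda r_0^3|\theta'|\sin\theta\cos\theta$, and for $r_0>0$ the angle runs from $\pi/2$ to $0$. Thus
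\begin{equation}
\sigma\ge\frac{8\sqrt2}{3}\kappa M_R^3-4\sqrt2\,\kappa M_R^2r_0+2\lambda r_0^3 .
\end{equation}
The right side is smallest at $r_0^2=(2\sqrt2/3)(\kappa/\lambda)M_R^2\le\nu M_R^2$, where it equals $\frac{8\sqrt2}{3}\kappa M_R^2(M_R-r_0)$. We arrive at
\begin{equation}
\frac{8\sqrt2}{3}\,\frac{1-\sqrt\nu}{\sqrt{1+\nu^2}}\ \le\ \frac{\sigma}{kM_R^2}\ \le\ \frac{16\sqrt2}{5}.
\label{tension}
\end{equation}
For small $\nu$ the two ends are $3.77$ and $4.53$. The tension is about $4\xi\mu^2M_R$, far below $M_R^3$, and the thickness of the wall is of order $1/k$. Loops change these numbers only by perturbative relative corrections, because the flat directions are lifted only through SUSY breaking.

\section{Removal of the Walls}
\label{sec:rem}

We now add Planck suppressed operators which violate D-parity but respect the $Z_6$ R symmetry. The latter is broken only by the constant in the superpotential that cancels the vacuum energy, which gives
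\begin{equation}
m_{3/2}=\frac{\mu^2}{M_P}.
\end{equation}
The K\"ahler potential is canonical up to Planck suppressed terms.\footnote{A linear term $\zeta M_PN$ would change the barrier by a relative amount of order $\zeta^2/\xi^2$, so a loop suppressed $\zeta$ is harmless.} The quark masses and $y$ are small parameters which break a chiral symmetry of the quarks. We assume that higher operators containing $\tilde QQ$ carry the same small factor $y$. This reduces the pressure on the walls and keeps the parity violation a small perturbation.

Most operators do not split the vacua. When the fields of R charge two vanish, only the derivatives of $W$ with respect to those fields can be nonzero. Of these, $W_\Pi$ and $W_{\tilde\Pi}$ are bidoublets, so they vanish on either branch to all orders. The condition $W_S=0$ is a single equation, which can still be solved for ${\cal O}_R$ or ${\cal O}_L$. The flat directions therefore survive, and the vacuum energy comes from $W_\Phi$ alone. At first order it can be shifted only by operators containing the ISS quarks. The only parity odd ones of dimension five are $\tilde Q_iQ_j({\cal O}_L-{\cal O}_R)$ in the superpotential. At low energies they replace $f(N)$ by
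\begin{equation}
f(N)+\frac{k}{M_P}({\cal O}_L-{\cal O}_R)\,C,
\label{op}
\end{equation}
where $C$ is a matrix with entries of order one.

The largest singular value of $f(0)$ is nondegenerate. The first order change in the sum of the squares of the other three is therefore $2\mu^2\,{\rm Re}\sum_{i=1}^3\delta f_{ii}$. In the two vacua ${\cal O}_L-{\cal O}_R=\mp M_R^2$. With $c={\rm Re}\,(C_{11}+C_{22}+C_{33})$ we find
\begin{equation}
\delta\rho=\frac{4c\,\mu^2kM_R^2}{M_P}=4c\,m_{3/2}\,kM_R^2 .
\label{bias}
\end{equation}
We take $c>0$, so that the vacuum with broken $SU(2)_R$ is the lower one.

The corrections follow by power counting. Second order terms in (\ref{op}), dimension six operators and supergravity give field dependent energies of order $m_{3/2}^2M_R^2$. These are smaller than (\ref{bias}) by $m_{3/2}/k=M_R/\xi M_P$. The parity even K\"ahler term $NQ^\dagger Q/M_P$ shifts $N$ in both vacua by an amount of order $\mu^4/k^2M_P$. All these effects are of relative order at most
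\begin{equation}
\eta=\frac{M_R}{\xi^2M_P}.
\end{equation}

For small $\eta$ and $\nu$, equations (\ref{tension}) and (\ref{bias}) give
\begin{equation}
0.88\,c\,m_{3/2}\le\frac{\delta\rho}{\sigma}\le1.07\,c\,m_{3/2}.
\label{ratio}
\end{equation}
Both $M_R$ and $k$ have dropped out. By (\ref{tann}), a scaling network annihilates by the time $4.6/(c\,m_{3/2})$. For $c=1$ this is below $10^{-11}$ s even at the value $\mu=1$ TeV used in \cite{BY}.

It remains to check that the walls never dominate. The upper bound in (\ref{tension}) gives
\begin{equation}
\frac{5\sigma^2}{M_P^2\,\delta\rho}\le\frac{128}{5}\,\frac{\xi}{c}\,\frac{M_R}{M_P}.
\end{equation}
Condition (\ref{RD}) therefore holds whenever
\begin{equation}
M_R<\frac{5c}{128\,\xi}\,M_P\simeq9.5\times10^{16}\ {\rm GeV}\times\frac{c}{\xi}.
\label{new1}
\end{equation}

A frustrated network cannot form until the walls fit inside the horizon, so we put $H_i\le k$ in (\ref{MD}). Its right side is then at most $5.56\,k^2M_R^3/M_P$, while $\delta\rho=(4c/\xi)\,k^2M_R^3/M_P$. The condition holds whenever
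\begin{equation}
c>1.4\,\xi,
\label{new2}
\end{equation}
which does not involve $M_R$. Such a network annihilates later than a scaling one by a factor of order $(H_i/m_{3/2})^{1/2}\le(M_P/M_R)^{1/2}$. For $M_R>\mu\ge1$ TeV this is still well before nucleosynthesis.

Equations (\ref{new1}) and (\ref{new2}) replace (\ref{old}). For $c=1$ and $\xi=\frac12$, both hold up to $M_R=10^{17}$ GeV. At that point $\eta\simeq0.16$, and the expansion in $1/M_P$ is itself beginning to lose accuracy.

A scaling network can be removed even if all dimension five operators are absent. The K\"ahler terms $Q^\dagger Q(\chi_L^\dagger\chi_L-\chi_R^\dagger\chi_R)/M_P^2$ give $\delta\rho=4c'm_{3/2}^2M_R^2$ with $c'$ of order one. This amounts to $c=c'M_R/\xi M_P$, and (\ref{new1}) becomes $\xi^2<5c'/128$, again independently of $M_R$.

\section{Longevity of the Vacuum and of the Walls}
\label{sec:long}

The determinant in (\ref{WISS}) allows the vacuum to decay. In \cite{ISS,BY} the bounce action was estimated to be of order $\epsilon^{-4/3}$. That estimate concerns the homogeneous vacuum, whereas walls can seed a much faster decay \cite{Blasi}. We now derive a tree level bound for both processes. The idea of comparing the potential with a negative quartic was used for homogeneous decay by Sato and Takimoto \cite{Sato}.

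Let $s=\|\Phi\|$, let $E\le4\mu^4$ be as in (\ref{b3}), and assume $\epsilon^{2/3}\le h/3$. We first show that, for all values of the fields,
\begin{equation}
V_{\rm ISS}\ge E-\tfrac49\,\epsilon^{4/3}s^4 .
\label{quartic}
\end{equation}
If $s^3\ge3\sqrt3\,\mu^2\Lambda$, the right side is not positive and there is nothing to prove. The same is true if the first term of (\ref{VISS}) is at least $E$.

In the remaining case, the $00$ entry of the matrix in that term has modulus below $2\mu^2$. Hadamard's inequality gives $|(\adj\Phi)_{00}|\le(s^2/3)^{3/2}<\mu^2\Lambda$. Hence $h|\varphi||\tilde\varphi|\ge\mu_0^2-3\mu^2\ge\mu^2$. The potential is invariant under $\varphi\leftrightarrow\tilde\varphi^T$, $\Phi\to\Phi^T$, so we may assume $h|\varphi|^2\ge\mu^2$.

Put $e=\varphi/|\varphi|$ and $\alpha=|\Phi e|$. In an orthonormal basis beginning with $e$, let the columns of $\Phi$ have norms $\alpha,d_1,d_2,d_3$. Each row of $\adj\Phi$ consists of the $3\times3$ minors of three columns of $\Phi$, so its norm is at most the product of their norms. The last three rows all involve the first column. Therefore
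\begin{equation}
\|(1-ee^\dagger)\,\adj\Phi\|^2\le\alpha^2(d_1^2d_2^2+d_1^2d_3^2+d_2^2d_3^2)\le\tfrac13\alpha^2s^4 .
\end{equation}
The matrix $Z=h\varphi\tilde\varphi-ee^\dagger\adj\Phi/\Lambda$ has rank at most one. From (\ref{b3}) and the triangle inequality,
\begin{equation}
V_{\rm ISS}\ge E-\frac{2\sqrt E\,\alpha s^2}{\sqrt3\,\Lambda}+h\mu^2\alpha^2\ge E-\frac{E\,s^4}{3h\mu^2\Lambda^2}\ge E-\frac{4\epsilon^2}{3h}\,s^4 .
\end{equation}
Since $\epsilon^{2/3}\le h/3$, this proves (\ref{quartic}). Together with (\ref{b1}) and (\ref{b2}) it gives $V-3\mu^4\ge U-\frac49\epsilon^{4/3}s^4$.

Now take as background either one of the vacua or the wall of section \ref{sec:par}. Both have $\Phi=0$ and remain solutions when the determinant is included. Let $\Delta S_E$ be the Euclidean action of a configuration approaching this background at infinity, minus that of the background. The terms depending on $p,q,n$ contribute a non-negative amount to $\Delta S_E$. For the vacuum this follows from $U\ge0$. For the wall it follows from (\ref{sigma}), applied to each line perpendicular to the wall.

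The sharp Sobolev inequality in four dimensions \cite{Talenti} states that $\int s^4\le\frac{3}{32\pi^2}\big(\int|\partial s|^2\big)^2$ for functions vanishing at infinity. With ${\cal T}=\int\|\partial\Phi\|^2\ge\int|\partial s|^2$ we obtain
\begin{equation}
\Delta S_E\ge{\cal T}-\frac{\epsilon^{4/3}}{24\pi^2}\,{\cal T}^2 .
\label{barrier}
\end{equation}

Consider any bounce of the scalar fields on this background, with action $S_b$. Stretch it by a factor $\gamma$ in three Euclidean directions, chosen parallel to the wall if there is one. Then $\Delta S_E(\gamma)=A\gamma+B\gamma^3$, where $A>0$ is the gradient term in those directions. The bounce is a stationary point, so $B=-A/3$ and $S_b$ is the maximum of $\Delta S_E(\gamma)$ over $\gamma>0$.

Since $\Delta S_E(\gamma)$ becomes negative at large $\gamma$, (\ref{barrier}) shows that $\Phi$ is not identically zero. Hence ${\cal T}$ takes every positive value as $\gamma$ varies. Choosing the value that maximizes the right side of (\ref{barrier}), we find
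\begin{equation}
S_b\ge6\pi^2\,\epsilon^{-4/3}
\label{bounce}
\end{equation}
for homogeneous and for wall seeded decay alike.

Survival of the visible Universe requires $S_b\gtrsim4\ln(\mu/H_0)$, with $H_0$ the present Hubble rate. This is about $500$ for $\mu\sim10^{12}$ GeV. The bound (\ref{bounce}) exceeds $2\times10^4$ already at $\epsilon=10^{-2}$.

\section{Results and Conclusion}
\label{sec:con}

In the model with two decoupled ISS sectors, a planar charge conjugation symmetric wall converts its light cone into supersymmetric vacuum, as shown by (\ref{nogo}). Neither the operators of \cite{BY} nor a low value of $M_R$ prevents this. In the model (\ref{W}) the walls are stable until Planck suppressed operators remove them, which for a scaling network takes a time of order $1/m_{3/2}$. The permitted parity breaking scale rises from $10^{10}-10^{11}$ GeV to about $10^{17}$ GeV. This is also well above the limit (\ref{ceiling}) for walls of tension $M_R^3$.

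As an example, take
$$M_R=2\times10^{16}\ {\rm GeV},\quad m_{3/2}=100\ {\rm TeV},\quad k=4\times10^6\ {\rm GeV},\quad\Lambda=10^{15}\ {\rm GeV},$$
with $\mu_0=2\mu$, $h=c=1$ and $\lambda=\frac12$. Then $\mu\simeq5\times10^{11}$ GeV, $\xi\simeq0.33$ and $\eta\simeq0.08$. The tension lies between $6.0$ and $7.3\times10^{39}\ {\rm GeV}^3$, and $\delta\rho\simeq6.4\times10^{44}\ {\rm GeV}^4$. Conditions (\ref{RD}) and (\ref{MD}) are met by factors of $14$ and $2$, and $S_b>10^6$. The charged spectrum below $M_R$ is that of the MSSM, so its gauge coupling unification is retained. Wall removal and metastable SUSY breaking are thus compatible with parity breaking at the unification scale.

The inequalities (\ref{nogo}), (\ref{tension}) and (\ref{bounce}) are exact for the classical, globally supersymmetric theories specified. The bound on $M_R$ uses in addition the published criteria for wall networks, and the assumptions on Planck suppressed operators stated in section \ref{sec:rem}.

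The model has two costs. The ISS quarks no longer carry left-right charges, so SUSY breaking reaches the MSSM through gravity. There is also a light scalar of mass $\sqrt{2/3}\,k$, which oscillates after the transition. With a width of order $k^3/4\pi M_P^2$ it decays before nucleosynthesis if $k\gtrsim10^5$ GeV. The example satisfies this comfortably. At the unification scale it calls for a gravitino of at least a few TeV, although wall removal alone does not. We have not addressed the Higgsino mass, fermion masses, baryogenesis or dark matter.

\end{document}
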